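\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[margin=24mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathrm Z}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\alt}{alt}

\title{Nilpotent covers and the index of the hypercentre\\ in a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\zeta(n)\) be the largest index of the hypercentre in a finite
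group in which any \(n+1\) elements include two that generate a
nilpotent subgroup. This condition comes from the nilpotent version,
due to Lennox and Wiegold, of a problem of Erd\H{o}s. In 1992
Tomkinson bounded the index by \(n^{n^4}\) for solvable groups. We
determine its growth for all finite groups, up to a polynomial factor:
\[
 \zeta(n)=n^{\frac12(\log_3n+\log_4n)+O(1)}.
\]
Extensions of unitriangular groups over \(\F_3\) and \(\F_4\) by
\(S_3\) attain this rate. We also prove that every group satisfying
the condition has Fitting subgroup of index \(n^{O(1)}\) and is a
union of \(n^{O(1)}\) nilpotent subgroups. The corresponding problem
for abelian covers has an exponential answer.
\end{abstract}

\section{Introduction}\label{sec:intro}

How far from nilpotent can a finite group be if every large set of
its elements contains two that generate a nilpotent subgroup? Call a
subset of \(G\) a \emph{clique} if any two distinct members generate
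a nonnilpotent subgroup, and let \(\nu(G)\) be the largest size of a
clique. We compare \(\nu(G)\) with the least number \(c(G)\) of
nilpotent subgroups that cover \(G\), and with the index
\(z(G)=[G:\Z_\infty(G)]\) of the hypercentre. No nilpotent subgroup
contains two members of a clique, and
\(\langle x\rangle\Z_\infty(G)\) is always nilpotent, so
\[
 \nu(G)\le c(G)\le z(G).
\]
The problem is to reverse these inequalities, that is, to find the
growth of
\[
 \zeta(n)=\max_{\nu(G)\le n}z(G),\qquad
 h(n)=\max_{\nu(G)\le n}c(G),
\]
where \(G\) runs over finite groups.

With ``abelian'' in place of ``nilpotent'', and the centre in place
of the hypercentre, this is a problem of Erd\H{o}s. Neumann
\cite{neumann} showed that the index of the centre is bounded, Pyber
\cite{pyber} gave an exponential bound, and Lecomte
\cite{lecomte,lecomte-index} recently found both maxima exactly. The
nilpotent version began with Lennox and Wiegold \cite{lennox-wiegold},
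who proved that a finitely generated solvable group has no infinite
clique precisely when it is finite-by-nilpotent. Tomkinson
\cite{tomkinson} made this quantitative: such a group with
\(\nu(G)\le n\) has \(z(G)<n^{n^4}\). For finite groups with no
nontrivial abelian normal subgroup, Abdollahi and Mohammadi
Hassanabadi \cite{amh} obtained \(|G|\le\exp(O(n^2\log n))\). These
are the best earlier bounds that we know of.

In terms of graphs, \(\nu(G)\) is the clique number of the
nonnilpotent graph of \(G\) \cite{abdollahi-zarrin}, and a nilpotent
cover is a proper colouring of that graph. Azad, Britnell and Gill
\cite{abg} studied \(\nu\) and \(c\) for groups of Lie type, and
Gill, Kimeu and Short \cite{gks} did so for symmetric and alternating
groups.

We determine \(\zeta(n)\) up to a polynomial factor and show that
\(h(n)\) is polynomially bounded. Put
\[
 \varphi(n)=\tfrac12(\log_3n+\log_4n).
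\]

\begin{theorem}[The index of the hypercentre]\label{thm:main}
There is an absolute constant \(C\) such that, for all \(n\ge27\),
\[
 n^{\varphi(n)-4}\le\zeta(n)\le n^{\varphi(n)+C}.
\]
The lower bound is given by solvable groups that are unions of at
most \(n\) nilpotent subgroups. For solvable groups the upper bound
holds with \(C=34\).
\end{theorem}

\begin{theorem}[Nilpotent covers]\label{thm:cover}
There is an absolute constant \(C\) such that every finite group
\(G\) satisfies
\[
 [G:F(G)]\le\nu(G)^C\qquad\text{and}\qquad c(G)\le\nu(G)^C.
\]
\end{theorem}

\paragraph{Why two logarithms appear.}
Suppose that a \(p'\)-element acts as a nontrivial scalar on \(m\)
chief factors, each a copy of the field \(\F_q\) of characteristic
\(p\). Its conjugates contain a clique of size \(q^m\). The same
factors can be acted on by a unitriangular group of order about
\(q^{m^2/2}\), at no further cost in clique size. This gives a group
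of order about \(n^{\frac12\log_qn}\), and the best choice is
\(q=3\). One can do better by using two such configurations that no
single element detects together. In \(S_3\), the involutions act on
\(\F_3\) and the elements of order three act on \(\F_4\), and there
is no element of order six. The two clique sizes are then added,
while the two group orders are multiplied. Theorem~\ref{thm:main}
says that a third configuration cannot improve the leading term.

\paragraph{How the proof works.}
We follow the method of \cite[Section~2]{lecomte}. The \emph{width}
of a fibre of a quotient map is the largest size of a clique in it.
Widths add over a clique in the quotient, and for a suitable kernel
the width of a fibre equals the number of subgroups needed to cover
it. In \cite{lecomte} the kernel is abelian and cliques are
noncommuting sets. Section~\ref{sec:widths} gives the corresponding
formula for nilpotent kernels and our cliques. Applied along a chief
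series, it attaches to every element \(x\) a weight
\(w(x)\le\nu(G)\).

The upper bounds come from averaging this weight. An element
contributes on a chief factor of characteristic \(p\) only through
its \(p'\)-part, so a uniformly random element may contribute almost
nothing. In Section~\ref{sec:chief} we use instead a random
\(\pi\)-element for a random set \(\pi\) of primes. This bounds the
product of the orders of the noncentral abelian chief factors
polynomially, and Section~\ref{sec:fitting} does the same for
\([G:F(G)]\). The central chief factors inside \(F(G)\) account for
the rest of the growth. In Section~\ref{sec:quadratic} we bound them
by a sum of squares of multiplicities, and control that sum with just
two elements, one from \(G\) and one from its nilpotent residual.

\paragraph{Use of the classification.}
For solvable groups the proofs do not use the classification of
finite simple groups. In general we use the list of simple groups in
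Lemma~\ref{lem:simple}, the generation theorems of Guralnick and King
in Section~\ref{sec:chief}, and a cohomology bound of Aschbacher and
Guralnick in Lemma~\ref{lem:cocycles}. Each is stated where it is
needed.

\paragraph{Infinite groups.}
Cliques lift from quotients, so the upper bound in
Theorem~\ref{thm:main} holds for every group \(G\) with
\(G/\Z_\infty(G)\) finite. By \cite{lennox-wiegold} and Hall's
theorem \cite{hall} that a finite-by-nilpotent group has hypercentre
of finite index, this includes the finitely generated solvable groups
considered by Tomkinson. From now on all groups are finite.

We write \(x_p\) and \(x_{p'}\) for the \(p\)-part and \(p'\)-part of
an element, \(O_p(G)\) for the largest normal \(p\)-subgroup,
\(O^p(G)\) for the smallest normal subgroup with \(p\)-group
quotient, and \(F(G)\) for the Fitting subgroup. If a \(p'\)-group
\(Q\) acts on an \(\F_p\)-space \(V\), then
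\(V=C_V(Q)\oplus[V,Q]\). Logarithms with no base shown are to base
two.

\section{Widths of fibres}\label{sec:widths}

For \(X\subseteq G\), let \(\nu(X)\) be the largest size of a clique
inside \(X\). The two lemmas of this section are the nilpotent
counterparts of \cite[Lemmas~2.2(ii) and~2.1]{lecomte}.

\begin{lemma}[Widths add over a clique]\label{lem:add}
Let \(N\lhd G\), and let \(\mathcal C\) be a clique in \(G/N\). The
union of cliques chosen in the cosets belonging to \(\mathcal C\) is
a clique in \(G\). In particular \(\nu(G/N)\le\nu(G)\) and
\(\nu(G_1\times G_2)\ge\nu(G_1)\nu(G_2)\).
\end{lemma}

\begin{proof}
Elements from two different members of \(\mathcal C\) generate a
group with a nonnilpotent quotient. For the last assertion, each
fibre \(G_1\times\{g\}\) contains a clique of size \(\nu(G_1)\).
\end{proof}

\begin{lemma}[The nilpotent coset formula]\label{lem:coset}
Let \(F\) be a nilpotent normal subgroup of \(G\), with Sylow
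subgroups \(F_p\), and let \(x\in G\). Then
\[
 \nu(xF)=\prod_p[F_p:C_{F_p}(x_{p'})].
\]
A clique of this size can be formed from conjugates of \(x\), and
this many nilpotent subgroups cover \(xF\).
\end{lemma}

\begin{proof}
Put \(B_p=C_{F_p}(x_{p'})\) and \(B=\prod_pB_p\). The \(p\)-groups
\(\langle x_p\rangle B_p\) commute with one another, so their product
\(\langle x\rangle B\) is nilpotent.

Suppose that \(f,g\in F\) satisfy \(Bf\ne Bg\), and let
\(y\in(xB)^f\) and \(y'\in(xB)^g\). We claim that
\(\langle y,y'\rangle\) is not nilpotent. Choose \(p\) with
\(f_pg_p^{-1}\notin B_p\), put \(s=x_{p'}\), and work modulo the Hall
\(p'\)-subgroup of \(F\). Taking \(p'\)-parts is a homomorphism on
\(\langle x\rangle B\), so the \(p'\)-parts of \(y\) and \(y'\) are
congruent to \(s^{f_p}\) and \(s^{g_p}\). Now
\((s^{f_p})^{-1}s^{g_p}\) is a nonidentity element of \(F_p\). In a
nilpotent group a product of \(p'\)-elements is a \(p'\)-element,
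and the claim follows.

As \(f\) runs over a right transversal of \(B\) in \(F\), the
elements \(x^f\) therefore form a clique, and the sets \((xB)^f\) are
pairwise disjoint. These sets lie in \(xF\) and have total size
\(|F|\), so they partition \(xF\). Each lies in a conjugate of
\(\langle x\rangle B\). Thus \(xF\) has a clique and a nilpotent
cover of the same size \([F:B]\).
\end{proof}

Fix a chief series of \(G\). The \emph{weight} of \(x\in G\) is
\[
 w(x)=\prod_V\bigl|[V,x_{p'}]\bigr|,
\]
where \(V\) runs over the abelian factors of the series and \(p\) is
the prime dividing \(|V|\). Central factors contribute \(1\).

\begin{corollary}[Weights are bounded by cliques]\label{cor:weight}
The conjugacy class of \(x\) contains a clique of size \(w(x)\).
Hence \(w(x)\le\nu(G)\).
\end{corollary}

\begin{proof}
Let \(V\) be the last nontrivial term of the series. By induction the
class of \(xV\) in \(G/V\) contains a clique of size \(w(xV)\). Lift
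its members to conjugates of \(x\). This suffices if \(V\) is
nonabelian. If \(V\) is an abelian \(p\)-group, Lemma~\ref{lem:coset}
gives a clique of \([V:C_V(x_{p'})]=|[V,x_{p'}]|\) conjugates of
\(x\) in each of the fibres, and Lemma~\ref{lem:add} joins them.
\end{proof}

\section{Unitriangular groups and the sharp examples}\label{sec:examples}

For \(d,e\ge1\), let \(A=\mathrm{UT}_{d+1}(\F_3)\) and
\(B=\mathrm{UT}_{e+1}(\F_4)\) be groups of upper unitriangular
matrices. Write \(S_3=\langle\rho,\tau\rangle\), with \(\rho\) of
order three and \(\tau\) of order two. On \(A\), let \(\rho\) act
trivially and let \(\tau\) act as conjugation by
\(\mathrm{diag}(1,\ldots,1,-1)\). On \(B\), let \(\rho\) act as
conjugation by \(\mathrm{diag}(1,\ldots,1,\lambda)\), where
\(\lambda\) generates \(\F_4^\times\), and let \(\tau\) square every
entry. These rules define an action of \(S_3\). Put
\[
 G_{d,e}=(A\times B)\rtimes S_3.
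\]

\begin{proposition}[The examples]\label{prop:examples}
The group \(G=G_{d,e}\) satisfies
\[
 z(G)=6\cdot3^{d(d+1)/2}\cdot4^{e(e+1)/2},\qquad
 c(G)\le1+3^{d+1}+4^e.
\]
For each \(n\ge27\), some \(G_{d,e}\) has \(c(G_{d,e})\le n\) and
\(z(G_{d,e})\ge n^{\varphi(n)-4}\).
\end{proposition}

\begin{proof}
Since \(S_3\) has trivial centre, \(\Z(G)\le\Z(A)\times\Z(B)\). The
groups \(\Z(A)\) and \(\Z(B)\) are given by the upper right entries.
The first is inverted by \(\tau\), and \(\rho\) fixes no nonidentity
element of the second. Thus \(\Z(G)=1\) and \(z(G)=|G|\).

Apply Lemma~\ref{lem:coset} to \(F=A\times B\). The coset \(\tau F\)
has width \([A:C_A(\tau)]=3^d\), since \(\tau_{2'}=1\), and so do its
two other conjugates. The coset \(\rho F\) has width
\([B:C_B(\rho)]=4^e\), and subgroups covering it also cover
\(\rho^{-1}F\). Together with \(F\), we obtain the stated cover.

Now take \(d=\lfloor\log_3(n/9)\rfloor\) and
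\(e=\lfloor\log_4(n/3)\rfloor\). Each of \(1\), \(3^{d+1}\), \(4^e\)
is at most \(n/3\). Since \(d>\log_3n-3\) and \(e>\log_4n-2\),
\[
 3^{d(d+1)/2}\ge n^{\frac12\log_3n-\frac52},\qquad
 4^{e(e+1)/2}\ge n^{\frac12\log_4n-\frac32}.\qedhere
\]
\end{proof}

\section{The noncentral abelian chief factors}\label{sec:chief}

Let \(E(G)\) be the product of the orders of the noncentral abelian
factors in a chief series of \(G\).

\begin{proposition}[Noncentral factors]\label{prop:chief}
We have \(E(G)\le\nu(G)^{32}\), and \(E(G)\le\nu(G)^8\) if \(G\) is
solvable.
\end{proposition}

\subsection{Two inputs}

The first is the coprime case of a known estimate for the average
dimension of fixed spaces; see
\cite{neumann-vaughan-lee,guralnick-maroti}.

\begin{lemma}[Averaging over a coset]\label{lem:average}
Let a \(p'\)-group \(H\) act on a finite \(\F_p\)-space \(V\), and
let \(Q\lhd H\) and \(y\in H\). The average of \(\dim[V,ya]\) over
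\(a\in Q\) is at least \(\frac12\dim[V,Q]\).
\end{lemma}

\begin{proof}
The Brauer character \(\psi\) of \(V\) is the character of a complex
representation of \(H\) whose fixed spaces have the same dimensions.
Each eigenvalue has real part at least \(-1\), so
\(\dim C_V(g)\le\frac12(\dim V+\operatorname{Re}\psi(g))\) for
\(g\in H\). The average of \(\psi(ya)\) is the trace of \(y\) on the
fixed space of \(Q\), and has absolute value at most \(\dim C_V(Q)\).
\end{proof}

The second concerns a nonabelian simple group \(T\). Guralnick
\cite{guralnick} proved that \(T\) is generated by a Sylow
\(2\)-subgroup and an involution. King \cite{king} proved that
\(T=\langle t,y\rangle\), with \(t\) an involution and \(y\) of prime
order \(r\). Here \(r\) is odd, as \(T\) is not dihedral. The
subgroup \(\langle y,y^t\rangle\) is normal, so it equals \(T\). Fix
such a prime \(r=r(T)\). Working in each factor separately, we get:
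\begin{equation}\label{eq:sylow}
 T^k\text{ is generated by two Sylow \(q\)-subgroups, for each }
 q\in\{2,r(T)\}.
\end{equation}

\subsection{A random \texorpdfstring{\(\pi\)}{pi}-element}

\begin{proof}[Proof of Proposition~\ref{prop:chief}]
Let \(G=X_0>X_1>\cdots>X_t=1\) be a chief series, with factors
\(N_i=X_{i-1}/X_i\). We make the following choices independently.
Place each prime divisor of \(|G|\) in a set \(\pi\) with probability
\(1/2\). If \(N_i\) is abelian, let \(q_i\) be the prime dividing its
order. If \(N_i\cong T^k\) is nonabelian, choose \(q_i\) uniformly
from \(\{2,r(T)\}\). Let \(Q_i\) be a Sylow \(q_i\)-subgroup of
\(N_i\).

We construct \(\pi\)-elements \(x_i\in G/X_i\), each lifting the
previous one, starting from \(x_0=1\). By the Frattini argument,
\(x_{i-1}\) has a lift to \(G/X_i\) that normalizes \(Q_i\). The
\(\pi\)-part \(y_i\) of this lift is again such a lift, because
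\(x_{i-1}\) is a \(\pi\)-element. If \(q_i\notin\pi\), put
\(x_i=y_i\). If \(q_i\in\pi\), then \(\langle y_i\rangle Q_i\) is a
\(\pi\)-group, and we put \(x_i=y_ia\) with \(a\) uniform in \(Q_i\).
Let \(x=x_t\).

Fix a noncentral abelian factor \(V\) of the series, of
characteristic \(p\). Let \(i\) be least with \(X_i\le C_G(V)\). Then
\(i\ge1\), the group \(G/X_i\) acts on \(V\), and \(x\) acts as
\(x_i\). The normal subgroup \(N_i\) acts nontrivially, so
\([V,N_i]=V\) and \(N_i\) is not a \(p\)-group.

Consider the event that \(q_i\in\pi\) and \(p\notin\pi\). On this
event \(x_{p'}=x\) and \(\langle y_i\rangle Q_i\) is a \(p'\)-group.
Conditioning on all choices made before \(a\),
Lemma~\ref{lem:average} shows that \(\dim[V,x_{p'}]\) has expectation
at least \(\frac12\dim[V,Q_i]\).

If \(N_i\) is abelian, then \(q_i\ne p\), the event has probability
\(1/4\), and \([V,Q_i]=V\). Hence
\(\mathbb E\dim[V,x_{p'}]\ge\frac18\dim V\). If \(N_i\) is
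nonabelian, the event has probability at least \(1/8\). By
\eqref{eq:sylow}, \(V=[V,N_i]\) is the sum of two conjugates of
\([V,Q_i]\), so \(\dim[V,Q_i]\ge\frac12\dim V\). Hence
\(\mathbb E\dim[V,x_{p'}]\ge\frac1{32}\dim V\).

Multiplying by \(\log p\) and summing over \(V\) gives
\(\mathbb E\log w(x)\ge\frac1{32}\log E(G)\), with \(\frac18\) in
place of \(\frac1{32}\) in the solvable case. Now apply
Corollary~\ref{cor:weight}.
\end{proof}

\section{The index of the Fitting subgroup}\label{sec:fitting}

\begin{proposition}[The Fitting index]\label{prop:fitting}
There is an absolute constant \(C_0\) with
\([G:F(G)]\le\nu(G)^{C_0}\). For solvable groups one may take
\(C_0=18\).
\end{proposition}

\paragraph{Case map.}
Let \(S\) be the solvable radical of \(G\), and let \(M\) be the
socle of \(G/S\). Write \(\alt(G)\) for the product of the orders of
the composition factors of \(G\) that are alternating of degree at
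least eight.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}L{.40\textwidth}L{.52\textwidth}@{}}
\hline
Part of \(G/F(G)\) & Source of the bound\\
\hline
\(S/F(G)\) & Proposition~\ref{prop:chief} and the P\'alfy--Wolf theorem.\\
Large alternating factors & A wide clique in every fibre, Lemma~\ref{lem:alternating}.\\
The socle \(M\) & Cliques in simple groups, Lemma~\ref{lem:simple}.\\
All other factors of \(G/S\) & Comparison with \(|M|\), using Lemma~\ref{lem:permutation}.\\
\hline
\end{tabular}
\end{center}

\subsection{Cliques from Sylow subgroups}

\begin{lemma}[Alternating fibres]\label{lem:alternating}
Let \(N=T_1\times\cdots\times T_k\) be normal in \(G\), where each
\(T_i\cong A_d\) and \(d\ge8\). Every coset of \(N\) has width at
least \(|N|^{1/10}\). Consequently \(\alt(G)\le\nu(G)^{10}\) for
every finite group \(G\).
\end{lemma}

\begin{proof}
By Bertrand's postulate there is an odd prime \(r\) with
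\(d/2<r\le d-2\). The Sylow \(r\)-subgroups of \(S_d=\Aut(A_d)\) have
order \(r\) and lie in \(A_d\). Since \((d-r)!^2\le d!\) and
\(d!\ge d^5\), their number \(s\) satisfies
\[
 s=\frac{d!}{(d-r)!\,r(r-1)}\ge\frac{\sqrt{d!}}{d^2}\ge(d!)^{1/10}.
\]
Both cosets of \(A_d\) in \(S_d\) contain an element whose \(r\)-part
is an \(r\)-cycle: take an \(r\)-cycle, or its product with a
disjoint transposition.

Fix \(g\in G\), and let \(j(i)\) be the length of the cycle of \(g\)
on the factors that contains \(T_i\). For \(b\in T_i\), the element
\((bg)^{j(i)}\) acts on \(T_i\) as \(bg^{j(i)}\) does. Making one
such adjustment in each cycle, we find \(y\in gN\) such that, for
every \(i\), the power \(y^{j(i)}\) induces on \(T_i\) an
automorphism \(h_i\) whose \(r\)-part \(\sigma_i\) is an \(r\)-cycle.

Let \(a=(a_1,\ldots,a_k)\in N\), where each \(a_i\) runs over a right
transversal of the normalizer of \(\langle\sigma_i\rangle\) in
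\(T_i\). There are \(s^k\) such elements, and \(y^a\in gN\). The
element \((y^a)^{j(i)}\) induces \(h_i^{a_i}\) on \(T_i\). If
\(a_i\ne a_i'\), then \(h_i^{a_i}\) and \(h_i^{a_i'}\) generate a
subgroup of \(S_d\) with two distinct Sylow \(r\)-subgroups. Thus
\(\langle y^a,y^{a'}\rangle\) has a nonnilpotent section, and the
elements \(y^a\) form a clique.

For a minimal normal subgroup \(N\) of any group \(G\),
Lemma~\ref{lem:add} now gives
\(\nu(G)\ge\nu(G/N)\alt(N)^{1/10}\). The last assertion follows by
induction.
\end{proof}

\begin{lemma}[Simple groups]\label{lem:simple}
There is an absolute \(\varepsilon>0\) such that
\(\nu(T)\ge|T|^\varepsilon\) for every nonabelian simple group \(T\).
\end{lemma}

\begin{proof}
A nonnilpotent group has two noncommuting elements of coprime orders,
so \(\nu(T)\ge2\), and we may disregard finitely many groups.
Lemma~\ref{lem:alternating} deals with the alternating groups. By the
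classification, we may assume that \(T\) is of Lie type in some
characteristic \(\ell\). A Sylow \(\ell\)-subgroup \(U\) contains a
regular unipotent element, and such an element lies in no other Sylow
\(\ell\)-subgroup \cite[Section~5.1]{carter}. Choose one in each
Sylow \(\ell\)-subgroup. No two of them generate an \(\ell\)-group,
so they form a clique. There are more than \(|U|\) Sylow
\(\ell\)-subgroups, by the Bruhat decomposition, and the order
formulas give \(|T|<|U|^3\).
\end{proof}

\subsection{The action on the socle}

The next estimate is a variant of a standard one; compare \cite{bcp}.

\begin{lemma}[Permutation groups]\label{lem:permutation}
If \(P\le S_k\) has \(o\) orbits, then \(|P|\le16^{k-o}\alt(P)\).
\end{lemma}

\begin{proof}
The quantity \(b(P)=|P|/\alt(P)\) is multiplicative in extensions. We
use induction on \(k\), the case \(k=1\) being clear. If \(P\) is
intransitive, take an orbit \(\Delta\). The kernel of the action on
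\(\Delta\) acts faithfully on the remaining points, with at least
\(o-1\) orbits. Hence
\(b(P)\le16^{|\Delta|-1}16^{k-|\Delta|-(o-1)}=16^{k-o}\).

If \(P\) is transitive and preserves a system of \(j\) blocks, with
\(1<j<k\), the kernel of the action on blocks has at least \(j\)
orbits. The previous case applies to this kernel and gives
\(b(P)\le16^{j-1}16^{k-j}\).

Finally let \(P\) be primitive. If it does not contain \(A_k\), then
\(|P|<4^k\le16^{k-1}\) by Praeger and Saxl \cite{praeger-saxl}.
Otherwise \(b(P)\le2\) for \(k\ge8\), and \(b(P)\le k!\le7^{k-1}\)
for \(k\le7\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fitting}]
The group \(F(G)=F(S)\) is the intersection of the centralizers of
the factors in a chief series of \(S\). By the theorem of P\'alfy
\cite{palfy} and Wolf \cite{wolf}, a solvable group acting faithfully
and irreducibly on a finite vector space \(V\) has order at most
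\(|V|^{9/4}\). Thus Proposition~\ref{prop:chief} gives
\[
 [S:F(G)]\le E(S)^{9/4}\le\nu(S)^{18}\le\nu(G)^{18}.
\]

Suppose \(G\ne S\), and write \(M=T_1\times\cdots\times T_k\) with
the \(T_i\) nonabelian simple. The group \(G/S\) embeds in
\(\Aut(M)\). Since \(T_i\) has two generators,
\(|\Aut(T_i)|\le|T_i|^2\), so the kernel of the action of \(G/S\) on
the \(k\) factors has order at most \(|M|^2\). By
Lemma~\ref{lem:permutation}, the image has order at most
\(16^k\alt(G)\le|M|\alt(G)\). Lemmas~\ref{lem:add}
and~\ref{lem:simple} give \(\nu(G)\ge\nu(M)\ge|M|^\varepsilon\).
Together with Lemma~\ref{lem:alternating}, this yields
\[
 [G:S]\le|M|^3\alt(G)\le\nu(G)^{3/\varepsilon+10}.\qedhere
\]
\end{proof}

\section{The Fitting subgroup of a centreless group}\label{sec:quadratic}

\begin{proposition}[The leading term]\label{prop:quadratic}
If \(\Z(G)=1\) and \(\nu(G)\le n\), then
\(|F(G)|\le E(G)^2\,n^{\varphi(n)}\).
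\end{proposition}

Throughout this section \(G\) satisfies these hypotheses. For each
prime \(p\) put \(R_p=O^p(G)\). Let \(\W_p\) be the set of
isomorphism classes of nontrivial irreducible \(\F_pR_p\)-modules
that occur as chief factors of \(R_p\). For \(W\in\W_p\), let \(m_W\)
be its multiplicity in a chief series of \(R_p\), and let
\(D_W=\End_{R_p}(W)\), a finite field. The group \(G\) permutes
\(\W_p\) by conjugation, preserving \(m_W\) and \(|D_W|\). Let \(\W\)
be the disjoint union of the sets \(\W_p\). When \(W\) is under
discussion, \(p\) denotes its characteristic.

Take a chief series of \(G\) through \(R_p\). Its factors above
\(R_p\) are central. On a noncentral \(p\)-factor the group \(R_p\)
acts nontrivially, since \(G/R_p\) is a \(p\)-group. By Clifford's
theorem such a factor is a direct sum of members of \(\W_p\). Every
\(p'\)-element of \(G\) lies in \(R_p\), and so
\begin{equation}\label{eq:restrict}
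 E(G)=\prod_{W\in\W}|W|^{m_W},\qquad
 w(x)=\prod_{W\in\W}\bigl|[W,x_{p'}]\bigr|^{m_W}.
\end{equation}

\paragraph{Case map.}
Let \(K\) be the last term of the lower central series of \(G\), so
that \(K=[K,G]\) and \(K\le R_p\) for all \(p\). We first reduce
Proposition~\ref{prop:quadratic} to a bound on
\(\sum_Wm_W^2\log|D_W|\). The sum is then split into two types.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\hline
Type of \(W\) & Condition & Element chosen in & Bound for the sum\\
\hline
I & \(KC_{R_p}(W)\ne R_p\) & \(G\) & \(\log n\cdot\log_3n\)\\
II & \(KC_{R_p}(W)=R_p\) & \(K\) & \(\log n\cdot\log_4n\)\\
\hline
\end{tabular}
\end{center}

\subsection{Counting automorphisms}

\begin{lemma}[A sum of squares]\label{lem:cocycles}
We have
\[
 \log|F(G)|\le2\log E(G)+\frac12\sum_{W\in\W}m_W^2\log|D_W|.
\]
\end{lemma}

\begin{proof}
Fix \(p\), and put \(P=O_p(G)\), \(R=R_p\) and \(U=P\cap R\). The
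\(p\)-group \(G/R\) acts on the \(p\)-group \(C_P(R)\), and its fixed
points are central in \(G\). Hence \(C_P(R)=1\).

Take a chief series of \(G\) through \(U\), and refine the part below
\(U\) to a series \(1=U_0<\cdots<U_s=U\) whose factors
\(W_i=U_i/U_{i-1}\) are chief factors of \(R\). The group \(P\)
centralizes every chief factor of \(G\). It therefore normalizes each
\(U_i\) and centralizes each \(W_i\). Let
\[
 P_i=\{a\in P:[R,a]\le U_i\}.
\]
These are subgroups, with \(P_0=1\) and \(P_s=P\). For \(a\in P_i\),
the map \(r\mapsto[r,a]U_{i-1}\) is a cocycle \(R\to W_i\) that
vanishes on \(U_i\). Sending \(a\) to this cocycle is a homomorphism
with kernel \(P_{i-1}\). Consequently
\[
 |P|\le\prod_{i=1}^s|Z^1(R/U_i,W_i)|.
\]

If \(W_i\) is a trivial module, the corresponding factor is
\(|\Hom(R/U_i,\F_p)|=1\), because \(O^p(R)=R\). Otherwise write
\(W=W_i\), \(H=R/U_i\) and \(Y=C_H(W)\). There are at most \(|W|\)
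coboundaries, so the inflation--restriction sequence gives
\[
 |Z^1(H,W)|\le|W|\,|H^1(H/Y,W)|\,|\Hom_H(Y,W)|.
\]
Aschbacher and Guralnick \cite[Theorem~A]{aschbacher-guralnick}
proved that the first cohomology group of a faithful irreducible
module \(W\) has order less than \(|W|\). For solvable \(H/Y\) it is
zero, since a minimal normal subgroup is a \(p'\)-group with no
nonzero fixed vector. Restricting homomorphisms along an \(H\)-chief
series of \(Y\) shows that \(|\Hom_H(Y,W)|\le|D_W|^{\delta_i}\),
where \(\delta_i\) is the number of chief factors of \(R\) above
\(U_i\) that are isomorphic to \(W\).

For fixed \(W\), the numbers \(\delta_i\) with \(W_i\cong W\) are
distinct members of \(\{0,\ldots,m_W-1\}\). Thus
\[
 |O_p(G)|\le\prod_{W\in\W_p}|W|^{2m_W}|D_W|^{m_W^2/2}.
\]
Multiply over \(p\) and use \eqref{eq:restrict}.
\end{proof}

\subsection{One element for many modules}

\begin{lemma}[Choosing an element]\label{lem:choose}
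For \(1\le j\le t\), let \(\chi_j:L\to S_j\) be a surjection onto a
simple group, let \(p_j\) be a prime with \(|S_j|\ne p_j\), and let
\(u_j\ge0\). There is \(x\in L\) such that the sum of the \(u_j\) for
which \(\chi_j(x)\) is not a \(p_j\)-element is at least
\(u_1+\frac12\sum_{j>1}u_j\).
\end{lemma}

\begin{proof}
Factoring out the intersection of the kernels, we may assume that
\(L=A\times T_1\times\cdots\times T_k\), with \(A\) abelian and the
\(T_i\) nonabelian simple. Each \(\chi_j\) factors through the
projection onto one of these \(k+1\) groups. By Burnside's
\(p^aq^b\) theorem, each \(T_i\) contains three elements of distinct
prime orders. Choose the components of \(x\) independently: uniformly
in \(A\), and uniformly among those three elements in \(T_i\).

Let \(\mathcal E_j\) be the event that \(\chi_j(x)\) is not a
\(p_j\)-element. It has probability at least \(1/2\). We claim that
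this remains true conditional on \(\mathcal E_1\). If \(\chi_1\) and
\(\chi_j\) use different components, the events are independent. If
both use \(A\), the events are equal or independent, according as the
kernels agree or not. If both use \(T_i\), the event
\(\mathcal E_1\) leaves at least two of the three elements, and at
most one of those is a \(p_j\)-element. The lemma follows by taking
the conditional expectation of the sum.
\end{proof}

Put \(L=G\) for type~I and \(L=K\) for type~II. For each \(W\) we
construct a surjection \(\chi_W:L\to S_W\) onto a simple group of
order different from \(p\), whose kernel contains
\(L\cap C_{R_p}(W)\).

For type~I, the group \(R_p/K\) is the Hall \(p'\)-subgroup of the
nilpotent group \(G/K\), and hence a direct factor. Compose the
projection \(G\to R_p/K\) with a surjection of \(R_p/KC_{R_p}(W)\)
onto a group of prime order. For type~II, the group
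\(K/C_K(W)\cong R_p/C_{R_p}(W)\) is nontrivial and has no quotient of
order \(p\), so any of its simple quotients will do. In both cases,
if \(x\in L\) and \(\chi_W(x)\) is not a \(p\)-element, then
\(x_{p'}\) acts nontrivially on \(W\).

Fix one type, and suppose that it occurs. For its modules, suppose we
have numbers \(\kappa_W\ge\max(3,|D_W|)\) such that
\begin{equation}\label{eq:kappa}
 |[W,y]|\ge\kappa_W\quad\text{for every \(p'\)-element \(y\in L\)
 acting nontrivially on \(W\).}
\end{equation}
Put \(u_W=m_W\log\kappa_W\). Let \(u_1\) be the largest of these
numbers, and let \(\sigma\) be the sum of the others.
Lemma~\ref{lem:choose} and \eqref{eq:restrict} give an element \(x\)
with \(\log w(x)\ge u_1+\sigma/2\). By Corollary~\ref{cor:weight},
\begin{equation}\label{eq:squares}
 (\log n)^2\ge u_1^2+u_1\sigma+\frac{\sigma^2}4
 \ge\sum_Wu_W^2+\frac{\sigma^2}4.
\end{equation}
Also, \(\kappa_W\ge|D_W|\) implies
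\begin{equation}\label{eq:term}
 m_W^2\log|D_W|\le\frac{u_W^2}{\log\kappa_W}.
\end{equation}

\subsection{The two types}

If a \(p'\)-element \(y\) acts nontrivially on \(W\), then \([W,y]\)
is a nonzero \(D_W\)-space in which \(y\) fixes only zero. Hence
\begin{equation}\label{eq:basic}
 |[W,y]|\ge\max(3,|D_W|).
\end{equation}

\paragraph{Type I.}
Take \(\kappa_W=\max(3,|D_W|)\). Then \eqref{eq:squares} and
\eqref{eq:term} give
\begin{equation}\label{eq:type-one}
 \sum_{W\text{ of type I}}m_W^2\log|D_W|\le\frac{(\log n)^2}{\log3}.
\end{equation}

\paragraph{Type II.}
Call \(W\) \emph{exceptional} if \(|D_W|=3\) and its isomorphism
class is not fixed by \(G\). Take \(\kappa_W=3\) in this case, and
\(\kappa_W=\max(4,|D_W|)\) otherwise.

By \eqref{eq:basic}, condition \eqref{eq:kappa} could fail only if
\(|[W,y]|=3\) for a nonexceptional \(W\). Then \(|D_W|=3\), the class
of \(W\) is fixed by \(G\), and \(y\) has determinant \(-1\) on
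\(W\). But the determinant \(R_3\to\F_3^\times\) is then invariant
under \(G\), so it is trivial on \([R_3,G]\ge[K,G]=K\). Since
\(y\in K\), this is impossible. Thus \eqref{eq:kappa} holds.

As \(G/R_3\) is a \(3\)-group, an exceptional module has at least
three \(G\)-conjugates. They are all exceptional of type~II, with the
same value of \(u_W\). If \(\theta\) is the sum of the exceptional
\(u_W\), each of them is therefore at most \(\theta/3\). It follows
that \(\sigma\ge2\theta/3\), and
\[
 \sum_{W\text{ exceptional}}u_W^2\le\frac{\theta^2}3
 \le\frac{3\sigma^2}4.
\]
Since \(9>8\), we have \(1/\log3<2/3=1/2+1/6\). By \eqref{eq:term}
and then \eqref{eq:squares},
\begin{equation}\label{eq:type-two}
 \sum_{W\text{ of type II}}m_W^2\log|D_W|
 \le\frac12\sum_Wu_W^2+\frac16\cdot\frac{3\sigma^2}4
 =\frac12\Bigl(\sum_Wu_W^2+\frac{\sigma^2}4\Bigr)
 \le\frac{(\log n)^2}{\log4}.
\end{equation}

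The right sides of \eqref{eq:type-one} and \eqref{eq:type-two} add up
to \(2\varphi(n)\log n\). With Lemma~\ref{lem:cocycles}, this proves
Proposition~\ref{prop:quadratic}.

\section{The extremal functions}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:examples} gives the lower bound. For the upper
bound, suppose \(\nu(G)\le n\). The quotient
\(\overline G=G/\Z_\infty(G)\) has trivial centre, and
\(\nu(\overline G)\le n\) by Lemma~\ref{lem:add}.
Propositions~\ref{prop:chief}, \ref{prop:fitting}
and~\ref{prop:quadratic} give
\[
 z(G)=[\overline G:F(\overline G)]\,|F(\overline G)|
 \le n^{C_0}\,n^{64}\,n^{\varphi(n)}.
\]
For solvable groups the first two exponents become \(18\) and \(16\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The first bound is Proposition~\ref{prop:fitting}. By
Lemma~\ref{lem:coset}, each coset \(xF(G)\) is covered by
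\(\nu(xF(G))\le\nu(G)\) nilpotent subgroups. Hence
\(c(G)\le[G:F(G)]\,\nu(G)\le\nu(G)^{C_0+1}\).
\end{proof}

\paragraph{Metanilpotent groups.}
If \(G/F(G)\) is nilpotent, then \(K\) is nilpotent and centralizes
every module in \(\W\), so type~II does not occur. The largest value
of \(z(G)\) for such groups with \(\nu(G)\le n\) is therefore
\(n^{\frac12\log_3n+O(1)}\). The lower bound comes from the group
\(A\rtimes\langle\tau\rangle\) of Section~\ref{sec:examples}, which
is centreless and is covered by \(1+3^d\) nilpotent subgroups. Thus
the second logarithm in Theorem~\ref{thm:main} requires a
nonnilpotent quotient \(G/F(G)\), and the smallest one, \(S_3\),
already supplies it.

\paragraph{Covers with exactly \(n\) members.}
Abdollahi and Mohammadi Hassanabadi \cite{amh} asked for which \(n\)
every finite group with \(\nu(G)\le n\) is a union of \(n\) nilpotent
subgroups. There are only finitely many such \(n\). Indeed, Gill,
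Kimeu and Short \cite{gks} showed that \(c(A_m)>\nu(A_m)\) for all
large \(m\). Fix one group \(H\) with \(c(H)>\nu(H)=v\). For even
\(t\ge4\), the dihedral group \(D\) of order \(2(t-1)\) has
\(\nu(D)=c(D)=t\). Dividing a clique in \(H\times D\) according to a
cover of \(D\) gives \(\nu(H\times D)\le vt\). No nilpotent subgroup
meets two of the fibres over a clique in \(D\), so
\(c(H\times D)\ge(v+1)t\). Every large \(n\) satisfies
\(vt\le n<(v+1)t\) for some even \(t\). Hence
\[
 n<h(n)\le n^C\qquad\text{for all large }n.
\]
We have not determined the best exponent here, nor whether it can be
taken arbitrarily close to \(1\).

\end{document}
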